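\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[round]{natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{step}{Step}

\title{Sequential utilitarian characterizations of Pareto optima\\ in finite and infinite populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Che, Kim, Kojima, and Ryan characterize the Pareto optima of a finite society by rounds of weighted utilitarian maximization and leave the infinite-dimensional case open. We settle it for bounded utilities and a finite, countable, or continuum population, and we determine how many rounds each optimum needs. Every Pareto optimum of a convex set is selected by a linearly ordered family of rounds. If the set is closed, there are just two cases. Either a well-ordered sequence of rounds suffices, and its least length is a countable ordinal that can be read off the marginal rates of transformation, or a continuum of rounds is needed. The first case holds exactly when the optimum maximizes a simple hyperreal welfare function. Every nonzero countable ordinal occurs, and the golden rule of a standard growth model falls in the second case. For finite societies we also correct a support condition in the original theorem and identify the welfare orderings that the characterization cannot do without.
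\end{abstract}

\section{Introduction}

Maximizing a weighted sum of utilities comes close to describing Pareto optimality, but it does not do so exactly. Nonnegative weights let in dominated points, and positive weights leave out some optima. \citet{ckkr}, henceforth CKKR, close this gap for closed convex utility possibility sets in $\R^n$. Their main theorem identifies the Pareto optima with the solutions of \emph{sequential utilitarian welfare maximization} (SUWM). Here at most $n$ nonnegative weight vectors are applied in turn, each to the maximizers left by its predecessors, until every agent has received positive weight. The theorem also identifies the optima with the solutions of \emph{simple hyperreal utilitarian welfare maximization} (SHUWM), which folds the rounds into one sum by using powers of an infinitesimal. The procedure ends because each round lowers a dimension. CKKR leave infinite-dimensional economies open, and suggest that convergence of the sets of maximizers might replace the dimension count.

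In general no sequence of rounds will do. To see why, consider the golden rule consumption stream of a one-sector growth model. It is Pareto optimal. At the margin, consumption can be moved between any two generations one for one, so a linear objective that is maximized at the golden rule must treat all generations alike. Long-run average consumption is such an objective, but it does not register a loss of $i^{-1/2}$ to each generation $i$. A later round may register this loss, but that round then misses the loss $i^{-2/3}$. In fact the losses $i^{-r}$, $0<r<1$, must be dealt with in different rounds, in the order of $r$. These rounds cannot be arranged in a sequence, even a transfinite one.

This paper determines which Pareto optima can be reached by a sequence of rounds, and how long the sequence must be. We first show that if the rounds may be indexed by any linearly ordered set, SUWM characterizes the Pareto optima of every convex set (Theorem~\ref{thm:general}).

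Our main result, Theorem~\ref{thm:main}, counts the rounds. Write $x\prec y$ if, at the optimum $u$, society can obtain arbitrarily many units of the utility profile $x$ per unit of $y$ given up. A \emph{chain} is a sequence $x^1\prec x^2\prec\cdots$ that starts with a Pareto gain. The terms of a chain must be dealt with in different rounds, and we prove that for closed sets this is the only obstacle. If there is no infinite chain, the chains have a countable ordinal rank, and this rank is \emph{exactly} the least length of a sequence of rounds that selects $u$. If there is an infinite chain, the rounds must contain a copy of the real line. So an optimum needs either countably many rounds or a continuum of them, whether or not the continuum hypothesis holds. The optima of the first kind are precisely the SHUWM solutions.

The results also sharpen the finite theory. The bound of $n$ rounds becomes a formula: the number of rounds needed is the greatest number of terms in a chain. CKKR state their theorem with supports that grow \emph{strictly} from round to round. That statement fails for three agents (Example~\ref{ex:strict}), and the right one has weakly growing supports.\footnote{All references to CKKR are to the arXiv version bearing the title of the published article. We have not compared its wording with that of the journal version. Step~4 of their proof establishes weak inclusions of the supports, so the error lies in the strictness claimed in the statement.} With this correction, the orderings that satisfy their \textsf{Weak Continuity} axiom are exactly those that are indispensable for the characterization (Theorem~\ref{thm:axioms}).

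Several earlier results are close to ours. In $\R^n$, lexicographic descriptions of efficient points go back at least to \citet{ml88,ml91}. In general vector spaces, \citet{hw} represent linear orders lexicographically, and \citet{gor21,gor25} uses linearly ordered families of linear functions to separate convex sets and to describe their faces; see also \citet{scott}. Theorem~\ref{thm:general} is an application of these ideas, and we claim little novelty for it. For infinitely many parameters, \citet{stein} characterizes statistical admissibility by approximately optimal priors, and \citet{drs} characterize it by unrestricted hyperreal priors. The latter result is the infinite-population counterpart of CKKR's Proposition~1. To our knowledge, this literature does not say when the rounds can be well ordered, when the hyperreal criterion can be taken to be simple, or how many rounds an infinite population requires.

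Our rank also has antecedents. Rank one is a form of proper efficiency \citep{geoffrion,benson}. In $\R^n$, the least number of rounds is a version of the singularity degree of facial reduction \citep{bw,dw}, so the finite case of our formula is close to known facts. \citet{emelyanov} iterates the removal of infinitely small elements of an ordered vector space transfinitely. The design of our main proof is borrowed from the dichotomy theorems of descriptive set theory \citep{hms,miller}, with convex separation supplying the inductive step.

Section~\ref{s:setting} sets up the model and Section~\ref{s:char} states the characterizations. Section~\ref{s:axioms} treats welfare orderings in finite societies. Section~\ref{s:sharp} shows that the results are sharp, and Section~\ref{s:conclusion} concludes. The proofs are in the appendices.

\section{Setting and preliminaries}\label{s:setting}

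The population is a $\sigma$-finite measure space $(I,\mathcal I,\mu)$, with $\mu\ne0$ and $\mathcal I$ countably generated. Utility profiles are the elements of $E:=L^\infty(\mu)$. The leading cases are a finite society ($E=\R^n$), a sequence of generations ($E=\ell^\infty$), and a continuum of agents ($E=L^\infty[0,1]$). In the first two, $\mu$ is counting measure. A \emph{coalition} is a set $J\in\mathcal I$ of positive measure. Its indicator is $\chi^J$, and $\chi^i:=\chi^{\{i\}}$.

We write $v\ge u$ if this holds almost everywhere, and $v>u$ if in addition $v\ne u$. Let $E_+:=\{x\in E\mid x\ge0\}$. A profile $p>0$ is called a \emph{gain}. The utility possibility set $U\subset E$ is convex, and $u\in U$ is \emph{Pareto optimal} if no $v\in U$ satisfies $v>u$.

A \emph{weight vector} is an element $\psi$ of $L^1(\mu)$. We identify it with the linear function $x\mapsto\langle\psi,x\rangle:=\int\psi x\,d\mu$. It is \emph{nonnegative} if $\psi\ge0$, and \emph{positive} if almost every agent has positive weight. The words ``closed'' and ``compact'' refer to the weak$^*$ topology. On bounded subsets of $\ell^\infty$ this is the topology of coordinatewise convergence. The unit ball $B$ of $E$ is compact and metrizable, so $E$ has the cardinality $\cc$ of the continuum.

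The \emph{length} of a well-ordered set is its order type, which is an ordinal. Greek letters $\alpha,\beta,\gamma,\eta$ denote ordinals.

\section{Characterizations of Pareto optimality}\label{s:char}

Let $T$ be a linearly ordered set of \emph{rounds}, and let $\Phi=(\phi^t)_{t\in T}$ be a family of linear functions from $E$ to $\R$. The utility differences still tied when round $t$ begins form the subspace
\[
E^t:=\{x\in E\mid \phi^s(x)=0\text{ for all }s<t\}.
\]
Round $t$ is \emph{decisive} for $x$ if $x\in E^t$ and $\phi^t(x)\neq0$. We call $\Phi$ a \emph{criterion} if each round is decisive for some profile, and each profile $x$ either has a decisive round $t(x)$ or satisfies $\phi^t(x)=0$ for all $t$.\footnote{This is a ``cortege'' in the terminology of \citet{gor25}. The second requirement is automatic when $T$ is well ordered.} Put $\Phi(x):=\phi^{t(x)}(x)$ in the first case and $\Phi(x):=0$ in the second. Then $\Phi(rx)=r\Phi(x)$ for real $r$, and
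\begin{equation}\label{eq:add}
\Phi(x)\ge0\text{ and }\Phi(y)\ge0\ \Longrightarrow\ \Phi(x+y)\ge0,\text{ strictly if }\Phi(y)>0.
\end{equation}

A criterion is \emph{nonnegative} if each $\phi^t$ is a limit of nonnegatively weighted sums on $E^t$. That is, for any $x^1,\dots,x^k\in E^t$ and $\delta>0$, some nonnegative weight vector $\psi$ satisfies $|\phi^t(x^j)-\langle\psi,x^j\rangle|<\delta$ for all $j$. This covers discounted sums as well as limits of averages. A criterion is \emph{eventually positive} if $\chi^J$ has a decisive round for every coalition $J$. A criterion with both properties is called \emph{utilitarian}.

\begin{definition}[SUWM]
A criterion $\Phi$ \emph{selects} $u\in U$ if $\Phi(u-v)\ge0$ for all $v\in U$. We call $u$ an \emph{SUWM solution} of $U$ if some utilitarian criterion selects it.
\end{definition}

When $T$ is well ordered, selection has its usual meaning: in each round $t$, the profile $u$ maximizes $\phi^t$ among the elements of $U$ that were maximizers in all earlier rounds.

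For the hyperreal criterion, let $\epsilon$ stand for a positive infinitesimal. Consider the formal series $\sum_t r_t\epsilon^t$ with real coefficients and a well-ordered set of real exponents. They form an ordered field, in which the sign of a series is that of its first nonzero coefficient \citep{hahn}.

\begin{definition}[SHUWM]
A \emph{simple hyperreal utilitarian welfare function} has the form
\[
W(x)=\sum_{t\in T}\epsilon^t\phi^t(x),
\]
where $T\subset\R$, the family $(\phi^t)_{t\in T}$ is a utilitarian criterion, and the sum is a series of the above kind for every $x$. We call $u\in U$ a \emph{SHUWM solution} of $U$ if it maximizes such a function over $U$.
\end{definition}

As in CKKR, ``simple'' means that one infinitesimal generates all orders of magnitude. The first theorem shows, among other things, that in a finite society our criteria reduce to sequences of ordinary weight vectors.

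\begin{theorem}\label{thm:general}
Let $U\subset E$ be convex. Then $u\in U$ is Pareto optimal if and only if it is an SUWM solution of $U$. If $E=\R^n$, the criterion can be taken to consist of $k\le n$ nonnegative weight vectors with $\supp\phi^1\subseteq\dots\subseteq\supp\phi^k=I$.\footnote{The proof applies equally to an arbitrary set $I$ of agents and any subspace $E\subset\R^I$ containing the unit vectors. One takes weight vectors to have finite support and coalitions to be single agents.}
\end{theorem}
\begin{proof} See Appendix~\ref{a:general}. \end{proof}

The inclusions cannot be made strict.

\begin{example}\label{ex:strict}
Let $U$ be the set of $v\in[-1,1]^3$ such that
\[
s_1:=-v_1-v_2\ge0,\qquad s_2:=\sqrt{s_1}-v_1\ge0,\qquad \sqrt{s_2}-v_3\ge0 .
\]
It is compact and convex. The weights $(1,1,0),(2,1,0),(1,1,1)$ select $0$, so $0$ is Pareto optimal. If $x_1+x_2<0$, then $\delta x\in U$ for small $\delta>0$. Hence every nonzero weight vector maximized at $0$ is a positive multiple of $(1,1,0)$. If supports grew strictly, the second weight vector would be positive. But $(-r,r,\sqrt r)$ survives the first round, and for small $r>0$ it beats $0$ under any given positive weight vector. Thus $0$ is selected by no sequence with strictly growing supports, and it maximizes no hyperreal function built from such a sequence.
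\end{example}

To count rounds, fix $u\in U$ and consider the cone of \emph{feasible losses}
\[
C:=\{c\in E\mid u-\delta c\le v\text{ for some }\delta>0\text{ and }v\in U\}.
\]
Write
\[
x\prec y\quad\text{if}\quad y-mx\in C\text{ for every integer }m\ge1 .
\]
In words, the marginal rate of transformation of $y$ into $x$ is infinite. For instance, if $U=\{v\in\R^2\mid v_1\le-v_2^2\}$ and $u=0$, then $\chi^2\prec\chi^1$.

\begin{definition}[Chains and rank]
A \emph{chain} at $u$ is a finite or infinite sequence $x^1\prec x^2\prec\cdots$ in which $x^1$ is a gain. For each ordinal $\beta$, define recursively
\[
C^\beta:=\{c\in C\mid\text{for each }\gamma<\beta\text{ there is }c'\in C^\gamma\text{ with }c\prec c'\}.
\]
The \emph{rank} $\rho(u)$ is the least $\beta$ such that $C^\beta$ contains no gain. It is $\infty$ if there is no such $\beta$.
\end{definition}

The sets $C^\beta$ decrease from $C^0=C$. For finite $k$, a gain lies in $C^k$ exactly when it starts a chain with $k+1$ terms. So a finite rank is simply the greatest number of terms in a chain. Our main result is the following.

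\begin{theorem}\label{thm:main}
Let $U\subset E$ be closed and convex, and let $u\in U$. The following are equivalent:
\begin{enumerate}[label=(\roman*),noitemsep]
\item There is no infinite chain at $u$.
\item $u$ is an SUWM solution with a well-ordered set of rounds.
\item $u$ is an SUWM solution with fewer than $\cc$ rounds.
\item $u$ is a SHUWM solution.
\end{enumerate}
Moreover:
\begin{enumerate}[label=(\alph*),noitemsep]
\item If these conditions hold, then $\rho(u)$ is a countable ordinal, and it is the least length of a well-ordered utilitarian criterion that selects $u$.
\item If they fail, then every utilitarian criterion that selects $u$ has exactly $\cc$ rounds, and its rounds contain an order-isomorphic copy of $\R$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{a:main}. \end{proof}

In a finite society, every Pareto optimum satisfies (iii) by Theorem~\ref{thm:general}. So the two theorems contain the corrected theorem of CKKR, and they show that the least number of weight vectors is the greatest number of terms in a chain. In an infinite society, the two characterizations of CKKR remain equivalent to each other. They now describe the Pareto optima without an infinite chain, and Theorem~\ref{thm:general} accounts for the others.

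We next describe the ideas behind the proof. If $x\prec y$ and some round registers the loss $x$, then a strictly earlier round must register $y$. This gives the lower bound in (a). For (b), closedness allows us to add up the terms of an infinite chain with summable coefficients. Coefficients that decay more slowly produce a loss that must be registered earlier, and there is a continuum of rates of decay.

The hard part is to show that $\rho(u)$ rounds suffice. In $\R^n$ one can pick each round from the relative interior of a dual cone. In infinite dimensions such a point need not be available, and a discontinuous round may leave a set of survivors that is no longer closed. We therefore do not choose the rounds one at a time. We consider all procedures of the given length at once, and call a compact set of finite tuples of losses \emph{persistent} if no procedure eliminates all of its tuples on schedule. A separation argument shows that a persistent set can always be extended by one more loss. If some gains were persistent, repeated extension and compactness would produce chains of too high a rank.

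\section{Axiomatic foundation in finite societies}\label{s:axioms}

Example~\ref{ex:strict} shows that the class of criteria with strictly growing supports is too small. Here we find the smallest class that works. Let $E=\R^n$, and let $R^*$ be a complete and transitive relation on $E$ with strict part $P^*$. CKKR study three axioms:
\begin{itemize}[noitemsep]
\item \textsf{Pareto Principle}: $u>v$ implies $uP^*v$.
\item \textsf{Invariance}: $uR^*v$ implies $(a+bu)R^*(a+bv)$ for all $a\in\R^n$ and $b>0$.
\item \textsf{Weak Continuity}: if $uP^*v$, there is an agent $i$ such that $(u+r\chi^i)P^*v$ for all real $r$ near $0$.
\end{itemize}
A criterion $\Phi$ \emph{represents} $R^*$ if $uR^*v$ is equivalent to $\Phi(u-v)\ge0$.

\begin{theorem}\label{thm:axioms}
Let $R^*$ satisfy the \textsf{Pareto Principle} and \textsf{Invariance}. The following are equivalent:
\begin{enumerate}[label=(\roman*),noitemsep]
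\item $R^*$ satisfies \textsf{Weak Continuity}.
\item $R^*$ is represented by a criterion of nonnegative weight vectors with weakly growing supports, of which the last, and only the last, is positive.
\item There are a compact convex set $U$ and $u\in U$ such that $R^*$ is the only ordering that satisfies the \textsf{Pareto Principle} and \textsf{Invariance} and ranks $u$ best in $U$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{a:axioms}. \end{proof}

The equivalence of (i) and (ii) corrects Theorem~3 of CKKR, which has strictly growing supports. The three weight vectors of Example~\ref{ex:strict} define a weakly continuous ordering that admits no such representation. Condition (iii) gives the axiom a new meaning. The orderings in (ii) suffice to select all Pareto optima, since the criterion of Theorem~\ref{thm:general} can be stopped at its first positive weight vector. By (iii), none of them can be left out.

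\section{Sharpness of the characterizations}\label{s:sharp}

\paragraph{The golden rule.} Case (b) of Theorem~\ref{thm:main} arises in a familiar economy. Generations $i=1,2,\dots$ have utility equal to their consumption. Let $U\subset\ell^\infty$ be the set of streams $v\ge0$ for which there are capital stocks $k_i\ge0$ with
\[
k_1=1,\qquad v_i+k_{i+1}\le2\sqrt{k_i}\quad\text{for all }i .
\]
Stocks and consumption never exceed $4$, and $U$ is compact and convex. The golden rule stream is $u=(1,1,\dots)$.

\begin{proposition}\label{p:golden}
The golden rule stream is Pareto optimal and has an infinite chain. Hence it needs a continuum of rounds and is not a SHUWM solution. Furthermore, for small $\delta>0$ the stream $(1-\delta/i)_{i\ge1}$ is feasible, and it survives every well-ordered sequence of linear maximizations that $u$ survives, whatever the signs of the objectives.
\end{proposition}
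\begin{proof} See Appendix~\ref{a:sharp}. \end{proof}

The surviving stream is worse than $u$ for every generation. So the failure of the sequential characterization does not depend on how nonnegativity is defined.

\paragraph{Every nonzero countable ordinal is a rank.} The next result builds a set that forces a prescribed criterion. It generalizes the construction in Example~\ref{ex:strict}.

\begin{proposition}\label{p:force}
Let $\alpha$ be a countable ordinal, and let $\Phi=(\phi^\beta)_{\beta<\alpha}$ be a utilitarian criterion in which each $\phi^\beta$ is a weight vector, possibly with negative entries. Then there is a compact convex set $U\ni0$ whose cone of feasible losses at $0$ is $\{x\in E\mid\Phi(x)\ge0\}$.
\end{proposition}
\begin{proof} See Appendix~\ref{a:sharp}. \end{proof}

Given a countable $\alpha\ge1$, let the agents be the ordinals below $\alpha$, and let $\Phi$ be the serial dictatorship $\phi^\beta(x)=x_\beta$. For the resulting set, $\chi^\beta\prec\chi^\gamma$ whenever $\gamma<\beta$. By induction $\chi^\beta\in C^\beta$ for all $\beta<\alpha$, so $\rho(0)\ge\alpha$. Since $\Phi$ selects $0$, we have $\rho(0)=\alpha$. In particular, $n$ agents may need $n$ rounds.

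\paragraph{Limits of weighted sums are needed.} With infinitely many agents, one cannot require the rounds to be nonnegative on all of $E$, even when two rounds suffice. Let $I=\{0,1,2,\dots\}$ and
\[
\phi^1(x)=\sum_{i\ge1}4^{-i}x_i,\qquad \phi^2(x)=x_0+\sum_{i\ge1}(-2)^{-i}x_i .
\]
This criterion is positive on gains, so it is utilitarian by Lemma~\ref{l:weights} below. Take $U$ from Proposition~\ref{p:force}. In any utilitarian criterion that selects $0$, every round vanishes on $\ker\phi^1\cap\ker\phi^2$ and so equals $a\phi^1+b\phi^2$ for some $a$ and $b$. In the round that is decisive for $\chi^0$ we have $b>0$. That round gives negative weight to all large odd $i$.

\paragraph{The hypotheses of Theorem~\ref{thm:main}.} Closedness cannot be dropped. Let $\omega_1$ be the first uncountable ordinal, and let $A_\beta$, $\beta<\omega_1$, be infinite sets of generations with finite pairwise intersections. Let $\phi^\beta$ be the limit along a free ultrafilter containing $A_\beta$, and add the last round $\sum_i2^{-i}x_i$. This well-ordered utilitarian criterion $\Phi$ selects $0$ from the convex set $\{v\mid\Phi(v)\le0\}$. Yet $\chi^{A_\beta}\prec\chi^{A_\gamma}$ for $\gamma<\beta$, so the rank is uncountable.

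Some restriction on the population is needed as well. If $I$ is uncountable and carries counting measure, the set $U=\{0\}$ has rank one. But a linear function that is nonnegative on $E_+$ is positive at only countably many $\chi^i$, so one round is not enough.

\section{Conclusion}\label{s:conclusion}

With infinitely many agents, it is no longer true that every Pareto optimum is selected by a sequence of utilitarian rounds. The sequential and the simple hyperreal characterizations extend exactly to the optima without an infinite chain, and for these the rank gives the number of rounds. All other optima are selected by a continuum of rounds and by nothing smaller.

Our existence proofs use the axiom of choice, and the rounds they produce may be discontinuous. It would be useful to know which optima of an infinite society can be selected with integrable weights alone. It also remains open to find the counterpart of Theorem~\ref{thm:main} for unbounded utility streams.

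\appendix

\section{Appendix: Proof of Theorem~\ref{thm:general}}\label{a:general}

\subsection{Preliminaries}

\begin{lemma}\label{l:weights}
A criterion $\Phi$ is utilitarian if and only if $\Phi(p)>0$ for every gain $p$. In that case, if $E=\R^n$, there are $k\le n$ rounds, and they can be replaced, without changing the function $x\mapsto\Phi(x)$, by nonnegative weight vectors with weakly growing supports, the last of which is positive.
\end{lemma}
\begin{proof}
Let $\Phi$ be utilitarian. Nonnegativity gives $\Phi\ge0$ on $E_+$, and eventual positivity then gives $\Phi(\chi^J)>0$ for every coalition $J$. Any gain $p$ satisfies $p\ge\delta\chi^J$ for some $\delta>0$ and some coalition $J$, so $\Phi(p)>0$ by \eqref{eq:add}.

Conversely, suppose $\Phi$ is positive on gains. Then it is eventually positive, and $\phi^t\ge0$ on $E^t\cap E_+$. Let $L\subset E^t$ be a finite-dimensional subspace. The restrictions to $L$ of nonnegative weight vectors form a convex cone $A$ in the dual of $L$. The elements of $L$ on which all of $A$ is nonnegative are those of $L\cap E_+$. By the bipolar theorem, the restriction of $\phi^t$ to $L$ lies in the closure of $A$. Thus $\Phi$ is nonnegative.

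Now let $E=\R^n$. Profiles with distinct decisive rounds are linearly independent, so there are $k\le n$ rounds. Take $L=E^t$. The cone $A$ is finitely generated and hence closed, so $\phi^t$ agrees on $E^t$ with a nonnegative weight vector $\psi^t$. For $s<t$, $\psi^s$ vanishes on $E^t$. Hence $\psi^1+\dots+\psi^t$ also agrees with $\phi^t$ on $E^t$. Replacing each $\phi^t$ by this sum changes neither the subspaces $E^t$ nor the values $\Phi(x)$. The supports now grow weakly. The last one is $I$, because $\psi^t_i>0$ for $t=t(\chi^i)$.
\end{proof}

The next lemma is due to \citet{hw}. We include the short proof.

\begin{lemma}\label{l:hw}
If $Q$ is a convex cone with $Q\cup(-Q)=E$, then $Q=\{x\mid\Phi(x)\ge0\}$ for some criterion $\Phi$.
\end{lemma}
\begin{proof}
For $y\in Q\setminus(-Q)$, let $E_y$ be the subspace of those $x$ for which $my+x$ and $my-x$ lie in $Q$ for some $m\ge1$. These subspaces are nested, since $y-y'\in Q$ implies $E_{y'}\subset E_y$. For $x\in E_y$, the sets $\{r\mid x-ry\in Q\}$ and $\{r\mid ry-x\in Q\}$ are nonempty and cover $\R$, and no element of the first exceeds an element of the second. Therefore
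\[
f_y(x):=\sup\{r\mid x-ry\in Q\}=\inf\{r\mid ry-x\in Q\}
\]
is finite. It is superadditive, subadditive, and positively homogeneous, so it is linear on $E_y$. It is nonnegative on $Q\cap E_y$. For $x\in E_y$ in $Q\setminus(-Q)$, we have $f_y(x)>0$ exactly when $y\in E_x$, that is, when $E_x=E_y$.

Let $T$ be the set of the subspaces $E_y$, with larger subspaces coming first. For each $t\in T$, pick $y$ with $E_y=t$ and extend $f_y$ to a linear function $\phi^t$ on $E$. All $\phi^t$ vanish on $Q\cap(-Q)$. For $x\in Q\setminus(-Q)$, the round $E_x$ is decisive and assigns $x$ a positive value.
\end{proof}

Since $U$ is convex, $C$ is the convex cone generated by $u-U$ and $E_+$. By Lemma~\ref{l:weights} and \eqref{eq:add},
\begin{equation}\label{eq:select}
\text{a utilitarian criterion $\Phi$ selects $u$ if and only if $\Phi\ge0$ on $C$.}
\end{equation}

\subsection{Proof of the theorem}

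If a utilitarian criterion $\Phi$ selects $u$ and $v>u$, then $\Phi(u-v)<0$ by Lemma~\ref{l:weights}, so $v\notin U$. Hence $u$ is Pareto optimal.

Conversely, let $u$ be Pareto optimal. Then $C$ does not contain the negative of any gain. By Zorn's lemma, there is a maximal convex cone $Q\supset C$ with the same property. Suppose that neither $x$ nor $-x$ lies in $Q$. By maximality,
\[
q+\lambda x=-p,\qquad q'-\lambda'x=-p'
\]
for some $q,q'\in Q$, gains $p,p'$, and $\lambda,\lambda'>0$. Then $-(\lambda'p+\lambda p')=\lambda'q+\lambda q'\in Q$, a contradiction. So $Q\cup(-Q)=E$. The criterion given by Lemma~\ref{l:hw} is nonnegative on $C$ and positive on gains. It is utilitarian by Lemma~\ref{l:weights}, and it selects $u$. The claim about $\R^n$ is also in Lemma~\ref{l:weights}. \qed

\section{Appendix: Proof of Theorem~\ref{thm:main}}\label{a:main}

\subsection{Preliminaries}

Since $U$ is closed, the set
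\[
K:=\bigl((u-U)\cap B\bigr)+(E_+\cap B)
\]
is compact, convex, metrizable, and bounded in norm. It contains $E_+\cap B$, and $C=\bigcup_{M\ge1}MK$. Fix a positive weight vector $w$, and for $k\ge1$ let
\[
P_k:=\{p\in E_+\cap B\mid\langle w,p\rangle\ge1/k\}.
\]
Each $P_k$ is a compact convex set of gains contained in $K$, and every gain has a positive multiple in some $P_k$.

We use two published results. The first is algebraic separation \citep[Theorem~5.61]{ab}: in a real vector space, two disjoint nonempty convex sets, one of which is absorbing, are separated by a nonzero linear function. The second is the boundedness theorem \citep[Theorem~31.1]{kechris}: a well-founded analytic relation on a standard Borel space has countable rank. We also use an elementary fact about series:
\begin{equation}\label{eq:slow}
\text{if $a_k\ge0$ are summable, there are summable $b_k>0$ with $a_k/b_k\to0$.}
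\end{equation}

\begin{lemma}\label{l:basic}
Let $x\in C$ and $x\prec y$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $y-rx\in C$ for every real $r$. In particular, $y\in C$ and $ax\prec by$ for all $a,b>0$.
\item If $x-z\in C$, then $z\prec y$. In particular, $\prec$ is transitive on $C$.
\item If $\Phi$ is a criterion with $\Phi\ge0$ on $C$ and $\Phi(x)>0$, then $\Phi(y)>0$ and $t(y)<t(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $m\ge r$ and write $y-rx=(y-mx)+(m-r)x$. For (b), write $y-mz=(y-mx)+m(x-z)$. For (c), $\Phi(y)>0$ follows from $y=(y-x)+x$ and \eqref{eq:add}. If $t(y)\ge t(x)$, then $\Phi(y-mx)<0$ for large $m$, although $y-mx\in C$.
\end{proof}

By part (a), each $C^\beta$ is closed under multiplication by positive scalars. So any of its elements can be rescaled into $K$ without affecting $\prec$. The next lemma shows that $C^\beta$ is also closed under infinite sums. All series below converge absolutely in norm.

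\begin{lemma}\label{l:series}
If $c_k\in C^\beta\cap K$ and the numbers $a_k\ge0$ are summable, then $\sum_ka_kc_k\in C^\beta$.
\end{lemma}
\begin{proof}
We use induction on $\beta$. Let $c:=\sum_ka_kc_k$. As $K$ is closed and convex, $c\in(\sum_ka_k)K\subset C$. This settles $\beta=0$.

Now let $\gamma<\beta$. Choose $c_k'\in C^\gamma\cap K$ with $c_k\prec c_k'$, and choose $b$ as in \eqref{eq:slow}. By the induction hypothesis, $y:=\sum_kb_k(c_k+c_k')$ lies in $C^\gamma$. Given $m$, take $N$ such that $b_k\ge ma_k$ for all $k\ge N$. Then
\[
y-mc=\sum_{k<N}\bigl[b_kc_k+(b_kc_k'-ma_kc_k)\bigr]+\sum_{k\ge N}\bigl[(b_k-ma_k)c_k+b_kc_k'\bigr].
\]
The first sum is in $C$ by Lemma~\ref{l:basic}(a), and the second by the case $\beta=0$. Thus $c\prec y$. As $\gamma<\beta$ was arbitrary, $c\in C^\beta$.
\end{proof}

\subsection{Proof of (a) and of (i) $\Rightarrow$ (ii), (iii), (iv)}

Assume that there is no infinite chain at $u$.

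\begin{step}
The rank $\rho(u)$ is a countable ordinal.
\end{step}
\begin{proof}
Let $A$ be the set of $c\in K$ such that $c-p\in C$ for some gain $p$. Shrinking $p$ preserves this property, so
\[
A=\bigcup_{M,k\ge1}K\cap(P_k+MK),
\]
which is a Borel subset of $K$. The relation $\prec$ on $A$ is Borel, as it equals
\[
\bigcap_{m\ge1}\bigcup_{M\ge1}\{(c,c')\in A\times A\mid c'-mc\in MK\}.
\]
There is no infinite sequence $c_0\prec c_1\prec\cdots$ in $A$. Otherwise Lemma~\ref{l:basic}(b) would let us replace $c_0$ by a gain and obtain an infinite chain. So the converse of $\prec$ is well founded on $A$. By the boundedness theorem, its rank function
\[
h(c):=\sup\{h(c')+1\mid c'\in A,\ c\prec c'\}
\]
takes values below some countable ordinal $\eta$.

We claim that $h(c)\ge\beta$ for all $c\in A\cap C^\beta$. For $\gamma<\beta$, choose $c'\in C^\gamma\cap K$ with $c\prec c'$. Then $c'\in A$, because $c'-c\in C$. By induction, $h(c)>h(c')\ge\gamma$, which proves the claim. Every gain has a positive multiple in $A$, so $C^\eta$ contains no gain.
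\end{proof}

Put $\alpha:=\rho(u)$. For a family $(f^\gamma)_{\gamma<\alpha}$ of linear functions on $E$, possibly zero, define the cones of \emph{survivors}
\[
F^\beta:=\{c\in C\mid f^\gamma(c)=0\text{ for all }\gamma<\beta\},\qquad\beta\le\alpha .
\]
Call the family a \emph{plan} if, for each $\gamma<\alpha$, we have $f^\gamma\ge0$ on $F^\gamma$ and $f^\gamma\le1$ on $F^\gamma\cap K$. The zero family is a plan.

\begin{step}\label{st:merge}
\begin{enumerate}[label=(\alph*),noitemsep]
\item Given plans with survivors $F_j^\beta$, $j=1,2,\dots$, there is a plan with survivors $\bigcap_jF_j^\beta$.
\item Take a plan, an ordinal $\gamma<\alpha$, and a linear function $g$ on $E$ with $g\ge0$ on $F^\gamma$ and $g\le1$ on $F^\gamma\cap K$. There is a plan whose survivors are $F^\beta$ for $\beta\le\gamma$ and $F^\beta\cap\ker g$ for $\beta>\gamma$.
\end{enumerate}
\end{step}
\begin{proof}
For (a), let $G^\gamma:=\bigcap_jF_j^\gamma$. The series $\sum_j2^{-j}f_j^\gamma$ converges on $G^\gamma\cap K$ to values in $[0,1]$. So it converges on the linear span of $G^\gamma$. Extend its sum to a linear function $f^\gamma$ on $E$. Each term is nonnegative on $G^\gamma$, so $G^\gamma\cap\ker f^\gamma=G^{\gamma+1}$. At limit ordinals both families of survivors are intersections of the earlier ones. By induction, the survivors of $(f^\gamma)_{\gamma<\alpha}$ are the sets $G^\beta$.

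For (b), replace $f^\gamma$ by $(f^\gamma+g)/2$ and keep the other functions.
\end{proof}

A \emph{configuration} is a compact convex set $D\subset K^{j+1}$ together with labels $\beta_0,\dots,\beta_j\le\alpha$. A tuple $(c_0,\dots,c_j)\in D$ \emph{survives} a plan if $c_l\in F^{\beta_l}$ for every $l$. A plan \emph{defeats} $D$ if no tuple of $D$ survives it. We call $D$ \emph{persistent} if no plan defeats it. A persistent configuration is nonempty.

\begin{step}\label{st:extend}
Let $D$ be persistent, and let $l\le j$, $\gamma<\beta_l$, and $m\ge1$. Then for some $M\ge1$ the configuration
\[
D[M]:=\{(c_0,\dots,c_j,c)\in D\times K\mid c-mc_l\in MK\},
\]
with the new label $\beta_{j+1}:=\gamma$, is persistent.
\end{step}
\begin{proof}
Each $D[M]$ is compact and convex. Suppose that each is defeated by some plan. By Step~\ref{st:merge}(a), a single plan defeats them all. Let $F^\beta$ denote its survivors, and let $S$ be the set of $l$-th components of the tuples of $D$ that survive it. Then $S$ is convex and $S\subset F^{\beta_l}\subset F^\gamma$. It is nonempty because $D$ is persistent.

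In the vector space $V:=F^\gamma-F^\gamma$, the set
\[
H:=(F^\gamma\cap K)-F^\gamma
\]
is convex and absorbing. It is disjoint from $mS$. Indeed, if $mc_l=c-c'$ with $c_l\in S$, $c\in F^\gamma\cap K$, and $c'\in F^\gamma$, then $c-mc_l\in MK$ for some $M$. Appending $c$ to a surviving tuple of $D$ with $l$-th component $c_l$ would give a surviving tuple of $D[M]$.

Hence there is a nonzero linear function $g$ on $V$ with $\sup_Hg\le\inf_{mS}g$. Since $H$ is absorbing, the supremum is positive, and we normalize it to $1$. Then $g\le1$ on $F^\gamma\cap K$ and $g\ge1/m$ on $S$. Also $g\ge0$ on $F^\gamma$, because $H$ contains the cone $-F^\gamma$.

Extend $g$ linearly to $E$ and apply Step~\ref{st:merge}(b). A tuple of $D$ that survives the new plan also survives the old one, so its $l$-th component $c_l$ lies in $S$. Since $\beta_l>\gamma$, it also satisfies $g(c_l)=0$. This is impossible. So the new plan defeats $D$, a contradiction.
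\end{proof}

\begin{step}\label{st:gains}
There is a plan such that $F^\alpha$ contains no gain.
\end{step}
\begin{proof}
Regard $P_k$ as a configuration with the single label $\beta_0=\alpha$. By Step~\ref{st:merge}(a), it is enough to show that no $P_k$ is persistent. Suppose that $D_0:=P_k$ is persistent.

Apply Step~\ref{st:extend} repeatedly to obtain persistent configurations $D_0,D_1,\dots$, with $D_j\subset K^{j+1}$ and labels $\beta_0,\beta_1,\dots$. Each new index $l$ creates the tasks $(l,\gamma,m)$ with $\gamma<\beta_l$ and $m\ge1$. There are countably many of them, since $\alpha$ is countable. We may therefore schedule the applications so that every task is eventually carried out.

The sets $\{(c_l)_{l\ge0}\in K^{\mathbb N}\mid(c_0,\dots,c_j)\in D_j\}$ are nonempty, compact, and decreasing in $j$. Let $(c_l)_{l\ge0}$ lie in all of them. Then $c_0$ is a gain. For every $l$, $\gamma<\beta_l$, and $m\ge1$, some term $y_m\in K$ of the sequence has label $\gamma$ and satisfies $y_m-mc_l\in C$.

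We show that $c_l\in C^{\beta_l}$ for all $l$, by induction on the label. Fix $l$ and $\gamma<\beta_l$. The terms $y_m$ just described lie in $C^\gamma$ by the induction hypothesis. By Lemma~\ref{l:series}, so does $y:=\sum_{i\ge1}2^{-i}y_{4^i}$. For each $N\ge1$,
\[
y-2^Nc_l=2^{-N}\bigl(y_{4^N}-4^Nc_l\bigr)+\sum_{i\ne N}2^{-i}y_{4^i}\in C .
\]
Since $c_l\in C$, it follows that $c_l\prec y$. This completes the induction.

In particular, the gain $c_0$ lies in $C^\alpha$, which contradicts $\alpha=\rho(u)$.
\end{proof}

\begin{step}\label{st:upper}
A well-ordered utilitarian criterion of length at most $\rho(u)$ selects $u$.
\end{step}
\begin{proof}
Take the plan of Step~\ref{st:gains} and delete the rounds that are decisive for no profile. This does not change the decisive round of any profile, and it leaves a criterion $\Phi$ of length at most $\alpha$. If $c\in C$ has decisive round $\gamma$, then $c\in F^\gamma$ and so $\Phi(c)>0$. Thus $\Phi\ge0$ on $C$. No gain lies in $F^\alpha$, so every gain has a decisive round, and $\Phi$ is positive on gains. Now apply Lemma~\ref{l:weights} and \eqref{eq:select}.
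\end{proof}

\begin{step}\label{st:lower}
Every well-ordered utilitarian criterion that selects $u$ has length at least $\rho(u)$.
\end{step}
\begin{proof}
Let the rounds be the ordinals below $\eta$, and let $E^\eta$ be the subspace on which all rounds vanish. We show by induction that $C^\beta\subset E^\beta$ for all $\beta\le\eta$. Suppose that $c\in C^\beta$ has a decisive round $\gamma<\beta$. Then $\Phi(c)>0$ by \eqref{eq:select}. Choose $c'\in C^\gamma$ with $c\prec c'$. By Lemma~\ref{l:basic}(c), $c'$ has a decisive round before $\gamma$, which contradicts $C^\gamma\subset E^\gamma$. As $E^\eta$ contains no gain, $\rho(u)\le\eta$.
\end{proof}

These steps prove (a). They also prove (ii) and (iii), since the criterion of Step~\ref{st:upper} is well ordered and countable. Every countable linear order embeds in $\R$, so we may label the rounds of this criterion by a well-ordered set of reals. Then $W(x):=\sum_t\epsilon^t\phi^t(x)$ is a simple hyperreal utilitarian welfare function, and $W(u)-W(v)$ has the sign of $\Phi(u-v)$. This proves (iv).

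\subsection{Proof of (b) and of (ii), (iii), (iv) $\Rightarrow$ (i)}

Suppose that $c_0\prec c_1\prec\cdots$ is an infinite chain. By Lemma~\ref{l:basic}(a), its terms lie in $C$ and may be rescaled into $K$. Let $\Phi$ be any utilitarian criterion that selects $u$, and let $T$ be its set of rounds.

For a summable sequence $a$ of positive numbers, put $c(a):=\sum_{k\ge0}a_kc_k$. Since $c_0$ is a gain and $c(a)-a_0c_0\in C$, we have $\Phi(c(a))>0$. Let $\tau(a)$ be the decisive round of $c(a)$. We claim that for two such sequences,
\begin{equation}\label{eq:scale}
a_k/b_k\to0\quad\Longrightarrow\quad\tau(b)<\tau(a).
\end{equation}
Given $m$, let $d_k:=b_k-ma_k$, and take $N\ge1$ such that $d_k>0$ for all $k\ge N$. Then
\[
c(b)-mc(a)=\sum_{k=0}^{N-1}\Bigl(\frac{d_N}{N}c_N+d_kc_k\Bigr)+\sum_{k>N}d_kc_k .
\]
The first sum lies in $C$, because $c_k\prec c_N$ for $k<N$. The second lies in $C$ by Lemma~\ref{l:series}. So $c(a)\prec c(b)$, and \eqref{eq:scale} follows from Lemma~\ref{l:basic}(c).

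Apply \eqref{eq:scale} to the sequences $a^r_k:=(k+1)^{-r}$ with $r>1$. The map $r\mapsto\tau(a^r)$ is strictly increasing, so $T$ contains a copy of $\R$. Each round is decisive for some profile, so $|T|\le|E|=\cc$. This proves (b) and shows that (ii) and (iii) fail.

Finally, suppose that (iv) holds. Then we can take $T\subset\R$ above. The set of all values $\tau(a)$ is a nonempty subset of $\R$. So it contains a sequence $\tau(a^1),\tau(a^2),\dots$ such that no value $\tau(b)$ lies strictly below all of its terms. Put $a:=\sum_j2^{-j}a^j/\|a^j\|_1$ and choose $b$ as in \eqref{eq:slow}. Then $a^j_k/b_k\to0$ for each $j$. By \eqref{eq:scale}, $\tau(b)<\tau(a^j)$ for all $j$, a contradiction. \qed

\section{Appendix: Proofs for Section~\ref{s:sharp}}\label{a:sharp}

\subsection{Proof of Proposition~\ref{p:golden}}

Suppose that $v\ge u$ is feasible and that $v_j>1$. Feasibility gives
\[
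k_{i+1}\le k_i-(1-\sqrt{k_i})^2-(v_i-1).
\]
So the stocks are nonincreasing and $k_{j+1}<1$. From then on they fall by at least $(1-\sqrt{k_{j+1}})^2>0$ in each period, which is impossible. Hence $u$ is Pareto optimal.

Next, let $x\in\ell^\infty$ and $S_i:=x_1+\dots+x_i$. Suppose that, for some $N$, we have $S_N>0$ and $x_i\ge0$ for all $i>N$. We claim that $u-\delta x\in U$ for small $\delta>0$. Put $y_1:=0$ and $y_{i+1}:=\delta S_i-i\delta^{3/2}$ for $1\le i\le N$. For small $\delta$, we have $u-\delta x\ge0$, $y_{N+1}\ge0$, and $y_i^2\le\delta^{3/2}\le1$ for $i\le N$. Then, for $i\le N$,
\[
(1-\delta x_i)+(1+y_{i+1})=2+y_i-\delta^{3/2}\le2+y_i-y_i^2\le2\sqrt{1+y_i}.
\]
The last inequality holds because $2\sqrt{1+y}=2+y-(\sqrt{1+y}-1)^2$ and $|\sqrt{1+y}-1|\le|y|$. So the stocks $k_i:=1+y_i$ for $i\le N$ and $k_i:=1$ for $i>N$ support $u-\delta x$. This proves the claim.

Let $x^j_i:=i^{-1/j}$ for $j\ge1$. For each $m$, the stream $x^{j+1}-mx^j$ is eventually positive and its partial sums tend to $+\infty$. The claim applies to it, so $x^1\prec x^2\prec\cdots$ is an infinite chain, and Theorem~\ref{thm:main}(b) applies.

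The claim also applies to every element of $E_+\setminus\{0\}$. It follows that $C$ is generated by $u-U$ alone: if $c=\lambda(u-v)+p$ with $p\ge0$, both terms lie in the convex cone generated by $u-U$. Now consider any well-ordered sequence of linear maximizations that $u$ survives. Delete the rounds that are decisive for no profile. This leaves a criterion $\Phi$, not necessarily utilitarian, with $\Phi\ge0$ on $C$. If the feasible stream $u-\delta x^1$ were eliminated, then $\Phi(x^1)>0$. Lemma~\ref{l:basic}(c) would give $t(x^1)>t(x^2)>\cdots$, which is impossible in a well-ordered set. \qed

\subsection{Proof of Proposition~\ref{p:force}}

Rescale the weight vectors so that $|\phi^\beta|\le1$ on $B$. Choose $a_\gamma>0$ with $\sum_{\gamma<\alpha}a_\gamma\le1$. Define recursively $U_0:=B$,
\[
s_\beta(v):=\sum_{\gamma<\beta}a_\gamma\sqrt{s_\gamma(v)}-\phi^\beta(v)\quad\text{for }v\in U_\beta,\qquad U_{\beta+1}:=\{v\in U_\beta\mid s_\beta(v)\ge0\},
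\]
and take intersections at limit ordinals. By induction, $U_\beta$ is compact and convex, and $s_\beta$ is continuous, concave, and at most $4$ on $U_\beta$. Here the bound makes the series converge uniformly. Put $U:=U_\alpha$.

If $v\in B\cap E^\beta$, induction gives $s_\gamma(v)=0$ for all $\gamma<\beta$. Hence $v\in U_\beta$ and $s_\beta(v)=-\phi^\beta(v)$. It follows that $\Phi\le0$ on $U$, and that every $v\in B$ with $\Phi(v)=0$ lies in $U$.

Now let $x\in B$ satisfy $\Phi(x)<0$, with decisive round $\gamma$, and let $0<\delta\le a_\gamma^2|\Phi(x)|$. Then $s_\gamma(\delta x)=\delta|\Phi(x)|$. By induction on $\beta>\gamma$,
\[
s_\beta(\delta x)\ge a_\gamma\sqrt{\delta|\Phi(x)|}-\delta\ge0 ,
\]
so $\delta x\in U$. Thus the cone generated by $-U$ is $\{x\mid\Phi(x)\ge0\}$. This cone contains $E_+$ by Lemma~\ref{l:weights}, so it equals $C$. \qed

\section{Appendix: Proof of Theorem~\ref{thm:axioms}}\label{a:axioms}

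By \textsf{Invariance} and transitivity, $Q:=\{x\mid xR^*0\}$ is a convex cone, and $uR^*v$ holds exactly when $u-v\in Q$. Completeness gives $Q\cup(-Q)=\R^n$. By Lemmas~\ref{l:weights} and~\ref{l:hw} and the \textsf{Pareto Principle}, $R^*$ is represented by a criterion $\Phi=(\phi^1,\dots,\phi^k)$ of nonnegative weight vectors with weakly growing supports, with $\phi^k$ positive.

\subsection{Proof of (i) $\Rightarrow$ (ii) and (iii) $\Rightarrow$ (ii)}

Suppose that (ii) fails. Then $\phi^j$ is positive for some $j<k$. Choose $x$ with decisive round $k$ and $\Phi(x)>0$, so that $xP^*0$. Every $\chi^i$ has a decisive round no later than $j$. Hence $\Phi(x-\delta\chi^i)<0$ for all $i$ and all $\delta>0$, and (i) fails.

The shorter criterion $(\phi^1,\dots,\phi^j)$ represents an ordering that satisfies the \textsf{Pareto Principle} and \textsf{Invariance}. It differs from $R^*$, since it ties $x$ with $0$. Any profile that $R^*$ ranks best in a set is also ranked best by this ordering. So (iii) fails.

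\subsection{Proof of (ii) $\Rightarrow$ (i) and (ii) $\Rightarrow$ (iii)}

Let $\Phi$ be as in (ii). Choose $i\notin\supp\phi^{k-1}$, or any $i$ if $k=1$. Adding a multiple of $\chi^i$ to a profile affects only the last round. Hence
\begin{equation}\label{eq:last}
\Phi(x)>0\quad\Longrightarrow\quad\Phi(x+r\chi^i)>0\text{ for all }r\text{ near }0 ,
\end{equation}
which gives (i).

For (iii), take $U$ from Proposition~\ref{p:force} and $u=0$, so that $C=Q$. Then $R^*$ ranks $0$ best in $U$. Suppose that another ordering satisfies the two axioms and ranks $0$ best in $U$, and let $Q'$ be its cone. Then $Q'$ contains $-U$ and $E_+$, so $Q'\supset Q$. As $Q'\ne Q$, there is $x$ with $\Phi(x)>0$ and $-x\in Q'$. By \eqref{eq:last}, $x-\delta\chi^i\in Q\subset Q'$ for small $\delta>0$. Adding the two vectors gives $-\delta\chi^i\in Q'$, which violates the \textsf{Pareto Principle}. \qed

\end{document}
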